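\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\gF}{{\mathfrak F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Hm}{H_{\mathrm m}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak decay of $W^\pm$ without infrared cutoffs]
{The limiting absorption principle for the weak decay of the vector
bosons $W^\pm$: A proof without infrared cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

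\begin{abstract}
We give a short proof of the theorem of Barbaroux and Guillot on a
Hamiltonian for the decay of $W^\pm$ into leptons: at small coupling,
absolute continuity, a limiting absorption principle and local decay
hold between the ground state energy and the first threshold. The
ground state and the Mourre estimate both follow from one bound on a
Neumann series. No infrared cutoff Hamiltonian is used, and two of the
original assumptions on the kernels are dropped.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the model of the weak decay of the bosons $W^\pm$
introduced by Barbaroux and Guillot in \cite{BG}. Its Hamiltonian $H$
couples massive bosons, massive leptons and massless neutrinos through
square integrable kernels. The main theorem of that paper,
\cite[Theorem~3.4]{BG}, gives absolute continuity of the spectrum, a
limiting absorption principle and decay in time between
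$E=\inf\sigma(H)$ and the electron mass, when the coupling constant $g$
is small. The conjugate operator $A$ generates the dilations of the
neutrino momenta. The difficulty is that one expects $[H,iA]$ to be only
of size $\tau$ at the energy $E+\tau$, whereas $g$ must not depend on
$\tau$.

The proof in \cite{BG} follows Fr\"ohlich, Griesemer and Sigal
\cite{FGS}. It introduces a sequence of infrared cutoff Hamiltonians,
shows by the induction of \cite{BFP} that each has a spectral gap, splits
$A$ at each scale, and compares functions of $H$ with functions of the
cutoff Hamiltonians. The later papers \cite{ABFG,BFG} treat more singular
kernels with other conjugate operators, and keep this multiscale
structure. For kernels that are regular in all three momenta, Alvarez and
Faupin \cite{AF} prove asymptotic completeness by means of singular
Mourre theory.

We shall prove directly that, for states $\psi$ with energy a fixed
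distance below the electron mass,
\begin{equation}\label{eq:intro}
 \big|\big(\psi,([H,iA]-(H-E))\psi\big)\big|
 \le \mathrm{const}\cdot g\,\|\psi\|\,\|(H-E)\psi\| .
\end{equation}
This contains the Mourre estimate at all scales at once. To obtain it we
eliminate the massive particles by a Neumann series, which converges
because of their mass. The number of neutrinos minus the number of
massive leptons is conserved, so the resulting operators preserve the
number of neutrinos. Pulling the neutrinos through one at a time, we find
that each of these operators differs from its vacuum expectation by at
most a small multiple of the neutrino energy
(Proposition~\ref{prop:key}). One application of this bound gives the
ground state and its uniqueness, and a second gives \eqref{eq:intro}.
Apart from textbook facts, the only result used without proof is the
abstract theorem of Mourre theory \cite{Mourre,ABG,Sahbani}, which
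\cite{BG} uses as well.

Several ingredients come from earlier work. The conservation law was
exploited in \cite{AF} to control the number of emitted neutrinos. The
elimination is the Feshbach--Schur reduction, and its combination with a
Neumann series and the pull-through formula goes back to Bach, Fr\"ohlich
and Sigal \cite{BFS}. It was combined with Mourre theory near the bottom
of the spectrum in \cite{CFFS}; there the projection is built from the
ground state of a cutoff Hamiltonian, whereas ours is explicit and
fixed. The use of a virial identity to cancel the leading term of the
commutator is taken from \cite{FGS}.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:results}
states the results. The remaining sections and the appendix contain the
proofs.

\section{The model}\label{sec:model}

We absorb the species $\ell$ and the particle--antiparticle label
$\epsilon$ into the variables, and set
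\[
 \Sigma_1=\{1,2,3\}\times\{\pm\}\times\R^3\times\{\pm\tfrac12\},\qquad
 \Sigma_2=\{\pm\}\times\R^3\times\{-1,0,1\},
\]
with the products of counting and Lebesgue measures. A massive lepton is
described by $x\in\Sigma_1$, a boson by $y\in\Sigma_2$, and a neutrino
(this word includes antineutrinos) by $\xi\in\Sigma_1$. The momentum
component of $\xi$ is denoted by $p$. The Hilbert space is the product of
a fermionic and a bosonic Fock space,
\[
 \gF=\gF_a\big(L^2(\Sigma_1)\oplus L^2(\Sigma_1)\big)\otimes
 \gF_s\big(L^2(\Sigma_2)\big),
\]
with vacuum $\Omega$. The annihilation operators are $b(x)$ for massive
leptons, $c(\xi)$ for neutrinos and $a(y)$ for bosons. A superscript
$\sharp$ stands for a star or for no star. The $b^\sharp$ anticommute
with the $c^\sharp$, and $c(f)=\int\overline{f(\xi)}c(\xi)\,\d\xi$ has
norm $\|f\|_{L^2}$.

The free Hamiltonian is $H_0=\Hm+H_\nu$. Here
$H_\nu=\int|p|\,c^*(\xi)c(\xi)\,\d\xi$, and $\Hm$ is the second
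quantization of the relativistic energies of the massive leptons and of
the bosons, whose masses are $0<m_1<m_2<m_3<m_W$. Let $P$ be the
projection onto the states with no massive particle, and put
\[
 \Pb=1-P,\qquad M=1+\Hm .
\]
Then $P\gF\simeq\gF_a(L^2(\Sigma_1))$ is the Fock space of the neutrinos,
$MP=P$, and $\Hm\ge m_1\Pb$.

\begin{hypothesis}\label{hyp:L2}
The kernel $G=(G^{(1)},G^{(2)})$ is a pair of functions in
$L^2(\Sigma_1\times\Sigma_1\times\Sigma_2)$.
\end{hypothesis}

The interaction is $H_I=H_I(G)=T(G)+T(G)^*$, where
\[
 T(G)=\int b^*(x)c^*(\xi)
 \big(G^{(1)}(x,\xi,y)a(y)+G^{(2)}(x,\xi,y)a^*(y)\big)\,\d x\,\d\xi\,\d y ,
\]
and $H=H_0+gH_I$ with $g>0$. One obtains the Hamiltonian of \cite{BG} by
taking kernels that vanish unless $x$, $\xi$, $y$ carry labels of the
form $(\ell,\epsilon)$, $(\ell,-\epsilon)$, $\epsilon$.

We write $G(\xi)$ for $G(\cdot,\xi,\cdot)$. For a pair $h$ of functions
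in $L^2(\Sigma_1\times\Sigma_2)$ let
\[
 V(h)=-\int b^*(x)\big(h^{(1)}(x,y)a(y)+h^{(2)}(x,y)a^*(y)\big)\,\d x\,\d y .
\]
The following $N_\tau$ estimates (see \cite{GJ,AF}) define all these
operators on $\cD(M)$. Norms of kernels are $L^2$ norms.

\begin{proposition}\label{prop:Ntau}
There is a constant $C$, depending only on $m_1$, such that
\[
 \|T(G)^\sharp M^{-1}\|\le C\|G\|,\qquad \|V(h)^\sharp M^{-1}\|\le C\|h\| .
\]
\end{proposition}

\begin{proof}
Up to signs, each operator is a sum of two terms
$Z=\int Y(x,y)b^\sharp(x)a^\sharp(y)\,\d x\,\d y$, where $Y(x,y)$ is
either $c^\sharp(G^{(\alpha)}(x,\cdot,y))$ or a number. In both cases
$\rho=(\int\|Y(x,y)\|^2\d x\,\d y)^{1/2}$ is at most the norm of the
kernel. Let $j$ be the number of creation operators among $b^\sharp$,
$a^\sharp$. Then $Z$ maps states with $n$ massive particles to states
with $n'=n+2j-2$ massive particles. Let $\psi$, $\psi'$ be states of
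these two kinds. Moving the $j$ creation operators onto $\psi'$ and using
the Cauchy--Schwarz inequality in $(x,y)$, we get
\[
 |(\psi',Z\psi)|\le\rho\,(n')^{j/2}n^{1-j/2}\|\psi'\|\|\psi\|
 \le\rho\,(n+2)\|\psi'\|\|\psi\| .
\]
Different values of $n$ give orthogonal images, and the number of massive
particles is at most $\Hm/m_1$.
\end{proof}

From now on $C$ denotes constants depending only on $m_1$ and $G$. We
always assume $g\le g_1$, where $g_1>0$ depends only on $m_1$ and $G$ and
will be decreased finitely many times. By the Kato--Rellich theorem, $H$
is self-adjoint and bounded below on $\cD(H_0)\subset\cD(M)$, and
$\|M\psi\|\le C(\|H\psi\|+\|\psi\|)$.

We shall use two algebraic properties of the model. First, the
anticommutation relations give, on $\cD(M)$,
\begin{equation}\label{eq:CAR}
 [c(f),T(G)^*]=0,\qquad
 [c(f),H_I]=V\Big(\int\overline{f(\xi)}\,G(\xi)\,\d\xi\Big),\qquad PV(h)=0 .
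\end{equation}
The last identity holds because $V(h)$ creates a massive lepton. Second,
the interaction creates and annihilates neutrinos and massive leptons in
pairs. Hence
\[
 Q=\int c^*(\xi)c(\xi)\,\d\xi-\int b^*(x)b(x)\,\d x
\]
commutes with $T(G)^\sharp M^{-1}$, as well as with $\Hm$ and $H_\nu$. On
$P\gF$ the operator $Q$ is the number of neutrinos.

\section{Main results}\label{sec:results}

\begin{hypothesis}\label{hyp:main}\

\noindent $(i)$ $|p|^{-1}G$ is square integrable.

\noindent $(ii)$ $(p\cdot\nabla_p)G$ and $(p\cdot\nabla_p)^2G$ are square
integrable.
\end{hypothesis}

\begin{remark}
Part $(i)$ is Hypothesis~3.1(i) of \cite{BG}. Part $(ii)$ follows from
Hypothesis~3.1(iii) of \cite{BG}, because
$(p\cdot\nabla_p)^2=p\cdot\nabla_p+\sum_{i,j}p_ip_j\partial_i\partial_j$.
The infrared regularization 3.1(ii) and the sharp ultraviolet cutoff
3.1(iv) of that paper are not needed.
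\end{remark}

\begin{theorem}\label{thm:gs}
Assume Hypotheses~\ref{hyp:L2} and \ref{hyp:main}$(i)$. For $g\le g_1$,
$E=\inf\sigma(H)$ is a simple eigenvalue and $-Cg\le E\le0$. If
Hypothesis~\ref{hyp:main}$(ii)$ also holds, then
$\sigma(H)=\sigma_{\mathrm{ac}}(H)=[E,\infty)$.
\end{theorem}

The last assertion is stated in \cite[Theorem~3.3]{BG} with no assumption
on derivatives. We prove it only under the hypotheses of the main
theorem, whose proof does not use it.

Let $A$ be the second quantization, in the neutrino variables, of
$\frac12(p\cdot i\nabla_p+i\nabla_p\cdot p)$, and let
$\la A\ra=(1+A^2)^{1/2}$. The main theorem, which contains
\cite[Theorem~3.4]{BG}, is the following.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp:L2} and \ref{hyp:main}. There is $\gamma>0$,
depending only on $m_1$ and $G$, such that the following statements hold
whenever $0<\delta<m_1$ and $0<g\le\gamma\delta$.

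\noindent $(i)$ $H$ has purely absolutely continuous spectrum in
$(E,m_1-\delta]$.

\noindent $(ii)$ If $s>1/2$ and $\varphi,\psi\in\gF$, then
\[
 \big(\varphi,\la A\ra^{-s}(H-\lambda\pm i\varepsilon)^{-1}\la A\ra^{-s}\psi\big)
\]
converges as $\varepsilon\downarrow0$, uniformly for $\lambda$ in compact
subsets of $(E,m_1-\delta]$.

\noindent $(iii)$ If $1/2<s<1$ and $f\in C_0^\infty((E,m_1-\delta))$, then
\[
 \|\la A\ra^{-s}\e^{-itH}f(H)\la A\ra^{-s}\|=\mathcal O(t^{\frac12-s}),
 \qquad t\to\infty .
\]
\end{theorem}

We now describe the estimate behind both theorems. For real $z\le m_1/2$
let
\[
 R(z)=(H_0-z)^{-1}\Pb,\qquad L(z)=MR(z),\qquad W=H_IM^{-1},
\]
the inverse of $H_0-z$ being taken on $\Pb\gF$. On that space
$H_0-z\ge\Hm/2\ge m_1/2$, and these operators commute. Together with
Proposition~\ref{prop:Ntau} this gives
\begin{equation}\label{eq:bounds}
 \|W\|\le C,\qquad\|L(z)\|\le C,\qquad\|L(z)-L(z')\|\le C|z-z'| .
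\end{equation}
For small $g$ we may therefore define
\begin{equation}\label{eq:J}
 J(z)=M^{-1}\big(1+gL(z)W\big)^{-1}P=\sum_{j\ge0}\big(-gR(z)H_I\big)^jP .
\end{equation}
It satisfies $\|MJ(z)\|\le2$ and $PJ(z)=P$. One may think of $J(z)u$ as
the neutrino state $u$ dressed with massive particles.

\begin{proposition}\label{prop:key}
Assume Hypotheses~\ref{hyp:L2} and \ref{hyp:main}$(i)$. Let $S$ be a
bounded operator commuting with $Q$ and with every $c(f)$. Let
$z\le m_1/2$ and $J=J(z)$. Then, for $u,v\in P\gF$ with $u\in\cD(H_\nu)$,
\[
 \big|(Ju,SMJv)-(J\Omega,SMJ\Omega)\,(u,v)\big|
 \le Cg\,\|S\|\,\|H_\nu u\|\,\|v\| .
\]
\end{proposition}

This is proved in Appendix~\ref{app}.

It remains to state the two inputs of Mourre theory. Recall that $H$ is
of class $C^2(A)$ if $t\mapsto\e^{-itA}(H+i)^{-1}\e^{itA}$ is strongly
$C^2$. The derivative at $0$ is then $-(H+i)^{-1}[H,iA](H+i)^{-1}$, which
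determines $[H,iA]$ as a form on $\cD(H)$.

\begin{theorem}\label{thm:reg}
Assume Hypotheses~\ref{hyp:L2} and \ref{hyp:main}$(ii)$. Then $H$ is of
class $C^2(A)$, and on $\cD(H)$
\[
 [H,iA]=H_\nu+gH_I(G'),\qquad G'=(p\cdot\nabla_p+\tfrac32)G .
\]
If $H\phi=E\phi$, then $(\phi,[H,iA]\phi)=0$.
\end{theorem}

\begin{theorem}\label{thm:mourre}
Assume Hypotheses~\ref{hyp:L2} and \ref{hyp:main}. Let $0<\delta<m_1$ and
$\Pi=\one_{(-\infty,m_1-\delta/2]}(H)$. For $\psi\in\Pi\gF$,
\begin{equation}\label{eq:main}
 \big|\big(\psi,([H,iA]-(H-E))\psi\big)\big|
 \le\frac{Cg}{\delta}\,\|\psi\|\,\|(H-E)\psi\| .
\end{equation}
Consequently there is $\gamma>0$, depending only on $m_1$ and $G$, such
that for $g\le\gamma\delta$, every $\tau>0$ and
$\Delta_\tau=(E+\tau,E+2\tau)\cap(-\infty,m_1-\delta/2)$,
\begin{equation}\label{eq:mourre}
 \one_{\Delta_\tau}(H)\,[H,iA]\,\one_{\Delta_\tau}(H)
 \ge\frac\tau2\,\one_{\Delta_\tau}(H) .
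\end{equation}
\end{theorem}

\section{Existence of a ground state and location of the spectrum}

This section proves Theorem~\ref{thm:gs}. Let $z\le m_1/2$,
$\psi\in\cD(H)$ and $u=P\psi$. Since $L(z)(H_0-z)\psi=M\psi-u$, we have
\[
 L(z)(H-z)\psi=(1+gL(z)W)M\psi-u .
\]
Applying $(1+gL(z)W)^{-1}$ and using $L(z)=L(z)\Pb$, we obtain
\begin{equation}\label{eq:lift}
 \|M(\psi-J(z)u)\|\le C\,\|\Pb(H-z)\psi\| .
\end{equation}

The operator $K(z)=PH_IJ(z)$ is uniformly bounded and norm continuous in
$z$. It is self-adjoint, since each term $PH_I(R(z)H_I)^jP$ of its series
is symmetric. It commutes with $Q$, so $K(z)\Omega=\kappa(z)\Omega$,
where $\kappa$ is real, continuous and bounded by $C$. By \eqref{eq:CAR},
$S=PW$ commutes with every $c(f)$. It also commutes with $Q$, and
$(u,K(z)v)=(J(z)u,SMJ(z)v)$. Proposition~\ref{prop:key} thus gives
\[
 \|(K(z)-\kappa(z))u\|\le Cg\|H_\nu u\| .
\]
Set $F(z)=g\kappa(z)-z$. From \eqref{eq:lift} and the identity
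\[
 P(H-z)\psi=(H_\nu+F(z))u+g(K(z)-\kappa(z))u+gPH_I(\psi-J(z)u)
\]
we get $\|(H_\nu+F(z))u\|\le C\|(H-z)\psi\|+Cg^2\|H_\nu u\|$. When
$F(z)\ge0$, the left side is at least $\|H_\nu u\|$, so the last term can
be absorbed:
\begin{equation}\label{eq:coercive}
 \|(H_\nu+F(z))u\|\le C\|(H-z)\psi\|\qquad\text{if }F(z)\ge0 .
\end{equation}

The function $F$ is continuous, tends to $+\infty$ as $z\to-\infty$, and
is negative at $m_1/2$ for small $g$. Let $z_0$ be its smallest zero, so
that $|z_0|\le Cg$. For $z<z_0$ we have $F(z)>0$, and \eqref{eq:lift} and
\eqref{eq:coercive} give $\|\psi\|\le C(1+F(z)^{-1})\|(H-z)\psi\|$. Hence
$z\notin\sigma(H)$. On the other hand, $\phi=J(z_0)\Omega$ is nonzero and
satisfies $\phi=\Omega-gR(z_0)H_I\phi$. Therefore $\phi\in\cD(H_0)$ and
\[
 (H-z_0)\phi=-z_0\Omega+gPH_I\phi=F(z_0)\Omega=0 .
\]
Thus $E=z_0$ is an eigenvalue, and $E\le(\Omega,H\Omega)=0$. At $z=E$,
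inequality \eqref{eq:coercive} reads
\begin{equation}\label{eq:Hnu}
 \|H_\nu P\psi\|\le C\|(H-E)\psi\|,\qquad\psi\in\cD(H).
\end{equation}
If $H\psi=E\psi$, this forces $P\psi\in\C\Omega$, and then
$\psi\in\C\phi$ by \eqref{eq:lift}. So $E$ is simple.

The last assertion follows by Cook's method. Let $f$ be a smooth function
on $\Sigma_1$ with compact support in $\{p\ne0\}$, and let
$f_t=\e^{-it|p|}f$. By \eqref{eq:CAR},
\[
 \frac{\d}{\d t}\,\e^{it(H-E)}c^*(f_t)\phi=ig\,\e^{it(H-E)}V(h_t)^*\phi,
 \qquad h_t=\int\e^{it|p|}\,\overline{f(\xi)}\,G(\xi)\,\d\xi .
\]
Under Hypothesis~\ref{hyp:main}$(ii)$, two integrations by parts in $|p|$
give $\|h_t\|=\mathcal O(t^{-2})$. By Proposition~\ref{prop:Ntau}, the
limit $Uf=\|\phi\|^{-1}\lim_{t\to\infty}\e^{it(H-E)}c^*(f_t)\phi$ exists.
Since $f_t\to0$ weakly, $c(f_t)\phi\to0$, and the anticommutation
relations give $\|Uf\|=\|f\|$. So $U$ extends to an isometry, and
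$\e^{it(H-E)}U=U\e^{it|p|}$. It follows that
$[E,\infty)\subset\sigma_{\mathrm{ac}}(H)$. \qed

\section{Proof of the Mourre inequality}

We begin by showing that states of low energy are close to $P\gF$. The
argument is that of the $\sin\theta$ theorem of Davis and Kahan
\cite{DK}.

\begin{lemma}\label{lem:angle}
$\|\Pb\Pi\|\le Cg/\delta$.
\end{lemma}

\begin{proof}
For small $g$ we have $E\ge-m_1/2$. Hence $\|H\Pi\|\le m_1-\delta/2$ and
$\|H_I\Pi\|\le C$. Since $H_0\ge m_1$ on $\Pb\gF$, the identity
$H_0\Pb\Pi=(\Pb\Pi)(H\Pi)-g\Pb H_I\Pi$ yields
$m_1\|\Pb\Pi\|\le(m_1-\delta/2)\|\Pb\Pi\|+Cg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mourre}]
By Theorem~\ref{thm:reg}, $[H,iA]-(H-E)$ is the restriction to $\cD(H)$
of
\[
 B=E-\Hm+gH_I(G'-G).
\]
The neutrino energy has cancelled, so $B$ is symmetric on $\cD(M)$ and
$\|BM^{-1}\|\le C$. For $\chi\in\cD(M)$ we have
\[
 (\chi,B\chi)=\Re(\chi,SM\chi),\qquad
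 S=\big(E-\Hm+2g\,T(G'-G)^*\big)M^{-1}.
\]
Here $\|S\|\le C$, and $S$ commutes with $Q$ and, by \eqref{eq:CAR}, with
every $c(f)$.

Let $\psi\in\Pi\gF$, $u=P\psi$ and $J=J(E)$. Since $J\Omega$ is the
ground state, $(J\Omega,BJ\Omega)=0$ by Theorem~\ref{thm:reg}. We take
$v=u$ and real parts in Proposition~\ref{prop:key}, and then use
\eqref{eq:Hnu}:
\[
 |(Ju,BJu)|\le Cg\|H_\nu u\|\|u\|\le Cg\|\psi\|\|(H-E)\psi\| .
\]
Next, by \eqref{eq:lift}, and by Lemma~\ref{lem:angle} applied to
$(H-E)\psi\in\Pi\gF$,
\begin{align*}
 |(\psi,B\psi)-(Ju,BJu)|&=\big|\Re\big(\psi+Ju,\,B(\psi-Ju)\big)\big|\\
 &\le C\|\psi\|\|\Pb(H-E)\psi\|\le\frac{Cg}\delta\|\psi\|\|(H-E)\psi\| .
\end{align*}
Adding the two bounds proves \eqref{eq:main}, because $\delta<m_1$.

If $\psi=\one_{\Delta_\tau}(H)\psi$, then \eqref{eq:main} gives
$(\psi,[H,iA]\psi)\ge\tau(1-2Cg/\delta)\|\psi\|^2$. This proves
\eqref{eq:mourre} with $\gamma=\min(g_1/m_1,\,1/(4C))$.
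\end{proof}

\section{Proof of Theorem~\ref{thm:reg}}

The group $\e^{-itA}$ acts on each neutrino by
$f(p)\mapsto\e^{3t/2}f(\e^tp)$. It preserves $\cD(H_0)$, and
\[
 H_t:=\e^{-itA}H\e^{itA}=\Hm+\e^tH_\nu+gH_I(G_t),
\]
where $G_t$ is obtained from $G$ by the same dilation of $p$.
Hypothesis~\ref{hyp:main}$(ii)$ says that $G$ lies in the domain of the
square of the generator $p\cdot\nabla_p+\frac32$. Hence $t\mapsto G_t$ is
$C^2$ in $L^2$, with derivative $G'$ at $0$. By
Proposition~\ref{prop:Ntau}, $t\mapsto H_t+i$ is then a norm $C^2$ family
of bounded invertible operators from $\cD(H_0)$, with its graph norm, to
$\gF$. The inverses $\e^{-itA}(H+i)^{-1}\e^{itA}$ are therefore $C^2$ in
norm, and
\[
 [H,iA]=\frac{\d H_t}{\d t}\Big|_{t=0}=H_\nu+gH_I(G') .
\]
Finally, $H_t\ge E$ for all $t$. If $H\phi=E\phi$, the function
$(\phi,H_t\phi)$ has a minimum at $t=0$, so its derivative vanishes
there. \qed

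\section{Proof of Theorem~\ref{thm:main}}

We use the abstract theorem in the following form; see
\cite[Theorems~0.1 and 0.2]{Sahbani}, and also \cite[Chapter~7]{ABG} and
\cite{FGS}.

\begin{theorem}\label{thm:abstract}
Let $H$ and $A$ be self-adjoint operators, with $H$ bounded below and of
class $C^2(A)$. Suppose that
$\one_\Delta(H)[H,iA]\one_\Delta(H)\ge\theta\one_\Delta(H)$ for a bounded
open interval $\Delta$ and some $\theta>0$. Then for $s>1/2$ the weak
limits
\[
 D_\pm(\lambda)=\lim_{\varepsilon\downarrow0}\,
 \la A\ra^{-s}(H-\lambda\mp i\varepsilon)^{-1}\la A\ra^{-s}
\]
exist, each matrix element converging locally uniformly in
$\lambda\in\Delta$. If $1/2<s<1$, then $D_\pm$ are locally H\"older
continuous in norm, of order $s-1/2$.
\end{theorem}

By Theorems~\ref{thm:reg} and \ref{thm:mourre}, this applies on every
$\Delta_\tau$. These open intervals cover $I=(E,m_1-\delta/2)$, which
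contains $(E,m_1-\delta]$. This proves $(ii)$. By Stone's formula, the
spectral measures of the vectors $\la A\ra^{-s}\psi$ are absolutely
continuous on $I$. These vectors are dense, whence $(i)$.

For $(iii)$, let $D=(2\pi i)^{-1}f\,(D_+-D_-)$. This function has compact
support and is H\"older continuous of order $s-1/2$. Stone's formula and
a translation by $\pi/t$ give
\[
 \la A\ra^{-s}\e^{-itH}f(H)\la A\ra^{-s}
 =\int\e^{-it\lambda}D(\lambda)\,\d\lambda
 =\frac12\int\e^{-it\lambda}\big(D(\lambda)-D(\lambda+\pi/t)\big)\,\d\lambda ,
\]
and the last integral is $\mathcal O(t^{1/2-s})$ in norm. \qed

\appendix
\section{}\label{app}

We prove Proposition~\ref{prop:key}, using only Section~\ref{sec:model}
and \eqref{eq:bounds}--\eqref{eq:J}. Since $H_IR(z)=WL(z)$, we have
$J(z)^*=\sum_{i\ge0}P(-gWL(z))^i$. Hence
\begin{equation}\label{eq:series}
 J(z)^*SMJ(z)=\sum_{i,j\ge0}(-g)^{i+j}\,P\,(WL(z))^i\,S\,(L(z)W)^jP .
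\end{equation}
Fix $i,j$ and consider $X(z)=P(WL(z))^iS(L(z)W)^jP$ as an operator on
$P\gF$. It commutes with $Q$, so it preserves the number of neutrinos. In
particular $X(z)\Omega=\mu(z)\Omega$ for some number $\mu(z)$.

\smallskip
\noindent\emph{Step 1: pulling one neutrino through.}
If $\psi$ has a bounded number of neutrinos, then $\xi\mapsto c(\xi)\psi$
belongs to $L^2(\Sigma_1;\gF)$. Every factor of $X(z)$ preserves this
class of vectors. For $S$, this is because the vectors with at most $n$
neutrinos are those annihilated by all products of $n+1$ operators
$c(f)$. On this class $c(\xi)$ commutes with $P$ and $S$, and for almost
every $\xi$
\[
 c(\xi)L(z)\psi=L(z-|p|)c(\xi)\psi,\qquad
 c(\xi)W\psi=Wc(\xi)\psi+V(G(\xi))M^{-1}\psi .
\]
The first identity holds because $L(z)$ is a multiplication operator in
the momentum representation. The second, once integrated against an
arbitrary $\bar f$, is \eqref{eq:CAR}.

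The product $X(z)$ contains $r=i+j$ factors $W$ and $r$ factors $L(z)$.
Moving $c(\xi)$ through it shifts $z$ and leaves one remainder for each
$W$. By Proposition~\ref{prop:Ntau} and \eqref{eq:bounds} we obtain, with
$\Lambda=rC^r\|S\|$,
\begin{gather}
 \|c(\xi)X(z)w-X(z-|p|)c(\xi)w\|\le\Lambda\,\|G(\xi)\|\,\|w\|
 \quad\text{for a.e. }\xi,\label{eq:pull}\\
 |\mu(z)-\mu(z')|\le\|X(z)-X(z')\|\le\Lambda\,|z-z'| ,\label{eq:lip}
\end{gather}
for all $z,z'\le m_1/2$ and all $w\in P\gF$ with a bounded number of
neutrinos.

\smallskip
\noindent\emph{Step 2: pulling all the neutrinos through.}
Suppose that $u$ and $v$ contain exactly $n\ge1$ neutrinos, so that they
are antisymmetric functions in $L^2(\Sigma_1^n)$. For $0\le k\le n$
define $v_k\in L^2(\Sigma_1^n)$ by
\[
 v_k(\xi_1,\dots,\xi_k,\,\cdot\,)
 =X(z-|p_1|-\dots-|p_k|)\;v(\xi_1,\dots,\xi_k,\,\cdot\,),
\]
where $p_l$ is the momentum of $\xi_l$ and $X$ acts on the last $n-k$
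variables. Then $v_0=X(z)v$ and $v_n=\mu(z-H_\nu)v$.

For $k\ge1$, the vector $w=v(\xi_1,\dots,\xi_{k-1},\,\cdot\,)$ has
$n-k+1$ neutrinos, and on such vectors
$c(\xi_k)w=\sqrt{n-k+1}\;w(\xi_k,\,\cdot\,)$. We apply \eqref{eq:pull} to
$w$ at the point $z-|p_1|-\dots-|p_{k-1}|$, divide by $|p_k|$, square,
and integrate over $\xi_1,\dots,\xi_k$. By
Hypothesis~\ref{hyp:main}$(i)$ this gives
\[
 \big\||p_k|^{-1}(v_{k-1}-v_k)\big\|\le\frac{C\Lambda}{\sqrt{n-k+1}}\,\|v\| .
\]
On the other hand, $|u|^2$ is a symmetric function and
$\sum_l|p_l|^2\le(\sum_l|p_l|)^2$, so
\[
 \big\||p_k|\,u\big\|\le\frac1{\sqrt n}\,\|H_\nu u\| .
\]
We use the Cauchy--Schwarz inequality for each $(u,v_{k-1}-v_k)$ and sum
over $k$. Since $\sum_{k=1}^n(n-k+1)^{-1/2}\le2\sqrt n$, the result does
not depend on $n$:
\[
 |(u,v_0-v_n)|\le2C\Lambda\,\|H_\nu u\|\,\|v\| .
\]
Moreover $|(u,v_n-\mu(z)v)|\le\Lambda\|H_\nu u\|\|v\|$ by \eqref{eq:lip}.
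Therefore
\begin{equation}\label{eq:word}
 |(u,(X(z)-\mu(z))v)|\le C\Lambda\,\|H_\nu u\|\,\|v\| .
\end{equation}

\smallskip
\noindent\emph{Step 3: summation.}
For $n=0$ the left side of \eqref{eq:word} vanishes. Both $X(z)$ and
$H_\nu$ preserve the number of neutrinos, so the Cauchy--Schwarz
inequality in $n$ extends \eqref{eq:word} to all $u,v\in P\gF$ with
$u\in\cD(H_\nu)$. There are $r+1$ terms with $i+j=r$ in
\eqref{eq:series}, and $\sum_{r\ge0}(r+1)\,r\,(Cg)^r=\mathcal O(g)$ for
$Cg\le1/2$. Summing \eqref{eq:word} over $i$ and $j$ with the weights
$g^{i+j}$ proves the proposition. \qed

\begin{thebibliography}{99}

\bibitem{AF} B.~Alvarez and J.~Faupin,
\emph{Scattering theory for mathematical models of the weak interaction},
Rev. Math. Phys. \textbf{32} (2020); arXiv:1809.02456.

\bibitem{ABG} W.~O.~Amrein, A.~Boutet de Monvel and V.~Georgescu,
\emph{$C_0$-groups, commutator methods and spectral theory of $N$-body
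Hamiltonians}, Birkh\"auser, Basel, 1996.

\bibitem{ABFG} W.~H.~Aschbacher, J.-M.~Barbaroux, J.~Faupin and
J.-C.~Guillot, \emph{Spectral theory for a mathematical model of the weak
interaction: The decay of the intermediate vector bosons $W^\pm$, II},
Ann. Henri Poincar\'e \textbf{12} (2011); arXiv:1105.2247.

\bibitem{BFP} V.~Bach, J.~Fr\"ohlich and A.~Pizzo,
\emph{Infrared-finite algorithms in QED: The groundstate of an atom
interacting with the quantized radiation field},
Comm. Math. Phys. \textbf{264} (2006), 145--165.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich and I.~M.~Sigal,
\emph{Renormalization group analysis of spectral problems in quantum
field theory}, Adv. Math. \textbf{137} (1998), 205--298.

\bibitem{BFG} J.-M.~Barbaroux, J.~Faupin and J.-C.~Guillot,
\emph{Local decay for weak interactions with massless particles},
J. Spectr. Theory \textbf{9} (2019); arXiv:1611.07814.

\bibitem{BG} J.-M.~Barbaroux and J.-C.~Guillot,
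\emph{Spectral theory for a mathematical model of the weak interaction:
The decay of the intermediate vector bosons $W^\pm$. I},
Adv. Math. Phys. (2009); arXiv:0904.3171.

\bibitem{CFFS} T.~Chen, J.~Faupin, J.~Fr\"ohlich and I.~M.~Sigal,
\emph{Local decay in non-relativistic QED},
Comm. Math. Phys. \textbf{309} (2012); arXiv:0911.0828.

\bibitem{DK} C.~Davis and W.~M.~Kahan,
\emph{The rotation of eigenvectors by a perturbation. III},
SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{FGS} J.~Fr\"ohlich, M.~Griesemer and I.~M.~Sigal,
\emph{Spectral theory for the standard model of non-relativistic QED},
Comm. Math. Phys. \textbf{283} (2008), 613--646; arXiv:math-ph/0611013.

\bibitem{GJ} J.~Glimm and A.~Jaffe,
\emph{Quantum field theory and statistical mechanics},
Birkh\"auser, Boston, 1985.

\bibitem{Mourre} E.~Mourre,
\emph{Absence of singular continuous spectrum for certain self-adjoint
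operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{Sahbani} J.~Sahbani,
\emph{The conjugate operator method for locally regular Hamiltonians},
J. Operator Theory \textbf{38} (1997), 297--322.

\end{thebibliography}

\end{document}
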